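\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\title[Nakamura's conjecture]{A proof of Nakamura's conjecture on the Tomimatsu--Sato solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the Tomimatsu--Sato solutions of the Ernst equation are quotients of Wronskians of the Toda molecule, and that these Wronskians satisfy the four Hirota bilinear equations predicted by Nakamura in 1993. We then extend the bilinear equations and the Toda equation to all values of the deformation parameter, integral or not.
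\end{abstract}
\maketitle

\section*{Introduction}

This paper settles a conjecture of Nakamura \cite{Nak}, according to which the Tomimatsu--Sato solutions of Einstein's equations \cite{TS} occupy the successive sites of a single Toda molecule. Let $p,q$ be complex numbers with $p^2+q^2=1$. Consider the commuting derivations
\[
X=(x^2-1)\partial_x,\qquad Y=(y^2-1)\partial_y,\qquad L_\pm=X\pm Y
\]
and the Kerr potential $\psi=px-\ic qy$. For $n\geq1$, define the polynomials
\[
g_n=\det\bigl(L_+^iL_-^j\psi\bigr)_{0\leq i,j\leq n-1},\qquad
f_n=\det\bigl(L_+^iL_-^j\psi\bigr)_{1\leq i,j\leq n-1},
\]
with $f_1=1$. A star denotes the substitution $q\mapsto-q$, which is complex conjugation when $x,y,p,q$ are real. We write $D$ for Hirota derivatives (see paragraph~\ref{par:hirota}) and put, for $\nu\in\C$,
\begin{multline*}
F_\nu(a\cdot b)=(x^2-1)D_x^2(a\cdot b)+2x\,\partial_x(ab)\\
+(y^2-1)D_y^2(a\cdot b)+2y\,\partial_y(ab)-2\nu^2ab.
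\end{multline*}
The conjecture is the following statement.

\begin{thm}\label{thm:main}
Let $n\geq1$. For $g=g_n$, $f=f_n$ and $\nu=n$, we have
\begin{align}
D_x(g\cdot f-g^*\cdot f^*)&=0,& D_y(g\cdot f+g^*\cdot f^*)&=0,\label{eq:first}\\
F_\nu(g^*\cdot f)&=0,& F_\nu(g^*\cdot g+f^*\cdot f)&=0.\label{eq:second}
\end{align}
If $p,q$ are real and $p\neq0$, then $g_n/f_n$ is the Tomimatsu--Sato solution with deformation parameter $n$.
\end{thm}

This bilinear form of the Ernst equation goes back to Nakamura and Ohta \cite{NO}. Fukuyama, Kamimura and Yu \cite{FKY} proved \eqref{eq:first} for every $n$, and \eqref{eq:second} in the static case $q=0$. Fukuyama and Koizumi \cite{FK} expanded \eqref{eq:second} in a rotation parameter and treated the terms of highest and lowest order. A recent preprint of Fukuyama \cite{Fuk} recasts the system in trilinear form, still as a conjecture. Our proof does not use these partial results.

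Section~\ref{sec:back} gathers what we need about Wronskians and the Ernst equation.

In section~\ref{sec:bil}, we reduce \eqref{eq:first} and \eqref{eq:second} to a linear system. On the region $x>1$, $|y|<1$, put
\[
r=x^2-y^2,\qquad t=\frac{1-y^2}{x^2-y^2}\in(0,1).
\]
Given four functions $P,Q,\kappa,\mu$ of $t$ alone, the system is
\begin{equation}\label{eq:lin}
XM=\Omega_XM,\qquad YM=\Omega_YM,
\end{equation}
where $M$ is a $2\times2$ matrix and
\[
\Omega_X=x\mu I+\begin{pmatrix}(1-t)\kappa y&P\\P&-(1-t)\kappa y\end{pmatrix},\quad
\Omega_Y=y(\nu^2-\mu)I+\begin{pmatrix}t\kappa x&Q\\-Q&-t\kappa x\end{pmatrix}.
\]
With a dot for $d/dt$, we shall see that it is compatible exactly when
\begin{equation}\label{eq:top}
t\dot P=-\kappa Q,\qquad(1-t)\dot Q=\kappa P,\qquad t(1-t)\dot\kappa=PQ,
\end{equation}
and that it implies the bilinear equations if, in addition,
\begin{equation}\label{eq:mu}
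\dot\mu=-\kappa^2.
\end{equation}

In section~\ref{sec:wr}, we show that the Wronskians solve such a system.

\begin{prop}\label{prop:lin}
Let $n\geq1$ and $p\neq0$. There exist $t_0>0$ and analytic functions $P,Q,\kappa,\mu$ on $(0,t_0)$, satisfying \eqref{eq:top} and \eqref{eq:mu}, such that
\[
M_n=\begin{pmatrix}g_n&f_n\\f_n^*&g_n^*\end{pmatrix}
\]
satisfies \eqref{eq:lin} with $\nu=n$ for $0<t<t_0$.
\end{prop}

The idea is to restrict $M_n$ to the ellipses $tx^2+(1-t)y^2=1$. Up to a scalar factor, its entries become trigonometric polynomials of degree at most $n$, and they solve an interpolation problem of order $n$ at the four points $(\pm1,\pm1)$.

\begin{rem}
Deducing a linear system from an interpolation problem is the Pad\'e method for Painlev\'e equations, for which see \cite{Yam}. Equations \eqref{eq:top} are the Euler top form of the sixth Painlev\'e equation \cite{Dub}. Equation \eqref{eq:mu} identifies a determinant with a tau function, as in the work of Jimbo and Miwa \cite{JM}. That the Tomimatsu--Sato family is governed by an ordinary differential equation in $t$ was discovered by Cosgrove \cite{Cos} and Dale \cite{Dal}.
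\end{rem}

The determinants $g_n$ and $f_n$ only make sense for integers $n$, whereas Cosgrove \cite{Cos} constructed Tomimatsu--Sato solutions for real values of the deformation parameter. In section~\ref{sec:nu}, we show that the whole structure persists. By the \emph{axis} we mean the half-line $x>1$, $y=1$. We put $\gamma_n=\prod_{k=0}^{n-1}k!^2$.

\begin{thm}\label{thm:nu}
Let $p\neq0$. There are functions $\hat g_\nu,\hat f_\nu$, defined for all $\nu\in\C$ and analytic near the axis, with the following properties.
\begin{enumerate}
\item For every integer $n\geq1$, $(g_n,f_n)=\gamma_np^{n-1}(\hat g_n,\hat f_n)$.
\item Equations \eqref{eq:first} and \eqref{eq:second} hold for $g=\hat g_\nu$ and $f=\hat f_\nu$.
\item If $p,q$ are real and $\nu>0$, then $\hat g_\nu/\hat f_\nu$ is the Tomimatsu--Sato solution with deformation parameter $\nu$.
\item For every $\lambda\in\C$, the functions $\tau_\nu=\hat g_\nu-\lambda\hat f_\nu$ satisfy the Toda equation
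\[
(D_X^2-D_Y^2)(\tau_\nu\cdot\tau_\nu)=2\nu^2\,\tau_{\nu+1}\tau_{\nu-1}.
\]
\end{enumerate}
\end{thm}

As applications, section~\ref{sec:app} recovers the differential equation of Cosgrove and Dale, and factors $g_ng_n^*-f_nf_n^*$ into two Hankel determinants.

\section{Background}\label{sec:back}

\subsection{Hirota derivatives and Wronskians}\label{par:hirota}
For a derivation $Z$, the Hirota derivatives are the bilinear operators
\[
D_Z(a\cdot b)=(Za)b-a(Zb),\qquad D_Z^2(a\cdot b)=(Z^2a)b-2(Za)(Zb)+a(Z^2b).
\]
We write $D_x$ and $D_y$ when $Z=\partial_x$ and $Z=\partial_y$. Expanding $X^2$ and $Y^2$ gives
\begin{equation}\label{eq:F}
F_\nu=\frac{D_X^2}{x^2-1}+\frac{D_Y^2}{y^2-1}-2\nu^2.
\end{equation}
This operator is symmetric in its two arguments.

Throughout, $m=n(n-1)/2$. For an analytic function $\chi(u,v)$, let
\[
W_n(\chi)=\det\bigl(\partial_u^i\partial_v^j\chi\bigr)_{0\leq i,j\leq n-1}.
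\]
Triangular operations on rows and columns show that
\begin{equation}\label{eq:hom}
W_n\bigl(a(u)b(v)\chi\bigr)=a(u)^nb(v)^nW_n(\chi).
\end{equation}
They also show that replacing $\partial_u,\partial_v$ by $a(u)\partial_u,b(v)\partial_v$ multiplies $W_n(\chi)$ by $(ab)^m$.

Let $Z_1,Z_2$ be commuting derivations. The determinants $\tau_n=\det(Z_1^iZ_2^j\chi)_{0\leq i,j\leq n-1}$, with $\tau_0=1$, satisfy the Toda molecule equation
\begin{equation}\label{eq:toda}
\tau_n\,Z_1Z_2\tau_n-(Z_1\tau_n)(Z_2\tau_n)=\tau_{n+1}\tau_{n-1}.
\end{equation}
This is Jacobi's identity for the last two rows and columns of $\tau_{n+1}$ (see \cite{Hir}). Subtracting a constant $\lambda$ from $\psi$ changes only one entry of the matrix, so that
\begin{equation}\label{eq:pencil}
g_n-\lambda f_n=\det\bigl(L_+^iL_-^j(\psi-\lambda)\bigr)_{0\leq i,j\leq n-1}.
\end{equation}

\subsection{Tomimatsu--Sato solutions}\label{par:TS}
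Stationary axisymmetric vacuum fields are described by the Ernst equation \cite{Ern}. In prolate spheroidal coordinates, it reads
\begin{equation}\label{eq:ernst}
(\xi\xi^*-1)\Bigl(\frac{X^2\xi}{x^2-1}-\frac{Y^2\xi}{y^2-1}\Bigr)
=2\xi^*\Bigl(\frac{(X\xi)^2}{x^2-1}-\frac{(Y\xi)^2}{y^2-1}\Bigr),
\end{equation}
where $\xi^*$ is the complex conjugate of $\xi$. Put
\[
C_\nu=\frac{(x+1)^\nu+(x-1)^\nu}{2},\qquad S_\nu=\frac{(x+1)^\nu-(x-1)^\nu}{2}.
\]
Let $p\neq0$ and $q$ be real, and let $\nu>0$. The \emph{Tomimatsu--Sato solution} with deformation parameter $\nu$ (often written $\delta$) is the solution of \eqref{eq:ernst} which is analytic near the axis and satisfies
\begin{equation}\label{eq:axisxi}
\xi(x,1)=p\,\frac{C_\nu}{S_\nu}-\ic q.
\end{equation}
It was found in \cite{TS} for the integers $\nu\leq4$, by Yamazaki \cite{Yz} and Hori \cite{Hor} for all positive integers, and by Cosgrove \cite{Cos} in general.

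Condition \eqref{eq:axisxi} does determine the solution. Indeed, write $\xi=\sum_k\xi_k(x)(1-y)^k$. For $k\geq1$, the coefficient of $(1-y)^{k-1}$ in \eqref{eq:ernst} expresses $2k^2(\xi_0\xi_0^*-1)\xi_k$ in terms of $\xi_0,\dotsc,\xi_{k-1}$ and their conjugates, and $\xi_0\xi_0^*-1=p^2(x^2-1)^\nu/S_\nu^2$ does not vanish.

We now return to complex $p,q,\nu$ and define
\[
M^0_\nu(x)=(x^2-1)^{\nu(\nu-1)/2}
\begin{pmatrix}pC_\nu-\ic qS_\nu&S_\nu\\S_\nu&pC_\nu+\ic qS_\nu\end{pmatrix}.
\]
Its determinant is $p^2(x^2-1)^{\nu^2}$. From $XC_\nu=\nu(xC_\nu-S_\nu)$ and $XS_\nu=\nu(xS_\nu-C_\nu)$ we get, for $p\neq0$,
\begin{equation}\label{eq:axisode}
XM^0_\nu=\left(\nu^2xI+\frac{\nu}{p}\begin{pmatrix}\ic q&-1\\-1&-\ic q\end{pmatrix}\right)M^0_\nu.
\end{equation}

\begin{lem}\label{lem:axis}
If $p\neq0$, then $M_n(x,1)=\gamma_np^{n-1}M_n^0(x)$. In particular, $M_n$ is invertible near the axis.
\end{lem}
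\begin{proof}
We have $X^2\log(x\mp1)=x^2-1$. Induction on $n$, using \eqref{eq:toda} with $Z_1=Z_2=X$, therefore gives
\[
\det\bigl(X^{i+j}(x\mp1)\bigr)_{0\leq i,j\leq n-1}=\gamma_n(x^2-1)^m(x\mp1)^n.
\]
The determinant formed in the same way from $x-\lambda$ is affine in $\lambda$, so it equals $\gamma_n(x^2-1)^m(C_n-\lambda S_n)$. At $y=1$, the entries in \eqref{eq:pencil} are $X^{i+j}(px-\ic q-\lambda)$. Hence
\[
(g_n-\lambda f_n)(x,1)=\gamma_np^{n-1}(x^2-1)^m\bigl(pC_n-(\ic q+\lambda)S_n\bigr).
\]
This gives the first row of $M_n(x,1)$, and $q\mapsto-q$ gives the second.
\end{proof}

\section{Bilinear equations and the linear system}\label{sec:bil}

In this section, $\nu$ is any complex number and $P,Q,\kappa,\mu$ are analytic functions of $t$. We use the identities
\begin{equation}\label{eq:rt}
\begin{gathered}
x^2-1=(1-t)r,\qquad y^2-1=-tr,\qquad tx^2+(1-t)y^2=1,\\
Xt=-2x\,t(1-t),\qquad Yt=2y\,t(1-t).
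\end{gathered}
\end{equation}

\begin{lem}\label{lem:flat}
The compatibility condition $X\Omega_Y-Y\Omega_X+[\Omega_Y,\Omega_X]=0$ of \eqref{eq:lin} is equivalent to \eqref{eq:top}.
\end{lem}
\begin{proof}
Put $E_1=t\dot P+\kappa Q$, $E_2=(1-t)\dot Q-\kappa P$ and $E_3=t(1-t)\dot\kappa-PQ$. By \eqref{eq:rt},
\[
X\bigl(y(\nu^2-\mu)\bigr)=Y(x\mu),\qquad X(t\kappa x)-Y\bigl((1-t)\kappa y\bigr)=-2t(1-t)\dot\kappa.
\]
It follows that
\[
X\Omega_Y-Y\Omega_X+[\Omega_Y,\Omega_X]
=2\begin{pmatrix}-E_3&-txE_2-(1-t)yE_1\\ txE_2-(1-t)yE_1&E_3\end{pmatrix}.
\]
This matrix vanishes identically if and only if $E_1=E_2=E_3=0$.
\end{proof}

In the next lemma, $g,f,f^*,g^*$ are simply names for four functions.

\begin{lem}\label{lem:bil}
Assume \eqref{eq:top} and \eqref{eq:mu}, and let $M=\bigl(\begin{smallmatrix}g&f\\f^*&g^*\end{smallmatrix}\bigr)$ satisfy \eqref{eq:lin}. Then \eqref{eq:first} and \eqref{eq:second} hold. Moreover, $\xi=g/f$ and $\xi^*=g^*/f^*$ satisfy \eqref{eq:ernst} wherever $ff^*\neq0$.
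\end{lem}
\begin{proof}
Let $\Delta=\det M$. For $Z\in\{X,Y\}$, write $\Omega_Z=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ and $e=a-d$. The off-diagonal entries of the equality $(ZM)\adj M=\Delta\,\Omega_Z$ are
\begin{equation}\label{eq:offdiag}
D_Z(g\cdot f)=-b\Delta,\qquad D_Z(g^*\cdot f^*)=-c\Delta.
\end{equation}
Since $c=b$ for $Z=X$ and $c=-b$ for $Z=Y$, this proves \eqref{eq:first}.

For $\lambda\in\C$, put $\phi_1=g-\lambda f$ and $\phi_2=f^*-\lambda g^*$. Then $Z\phi_1=a\phi_1+b\phi_2$ and $Z\phi_2=c\phi_1+d\phi_2$. Differentiating once more gives
\[
D_Z^2(\phi_1\cdot\phi_2)=(Zc-ec)\phi_1^2+\bigl(Z(a+d)+e^2\bigr)\phi_1\phi_2+(Zb+eb)\phi_2^2.
\]
By \eqref{eq:F} and \eqref{eq:rt}, we have $rF_\nu=D_X^2/(1-t)-D_Y^2/t-2\nu^2r$. In $rF_\nu(\phi_1\cdot\phi_2)$, the coefficients of $\phi_1^2$ and $\phi_2^2$ are thus
\begin{align}
\frac{XP-2(1-t)\kappa yP}{1-t}+\frac{YQ-2t\kappa xQ}{t}&=-2xE_1+2yE_2=0,\label{eq:phi1}\\
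\frac{XP+2(1-t)\kappa yP}{1-t}-\frac{YQ+2t\kappa xQ}{t}&=-2xE_1-2yE_2=0.\notag
\end{align}
For the coefficient of $\phi_1\phi_2$, equations \eqref{eq:mu} and \eqref{eq:rt} give
\begin{align*}
\frac{X(2x\mu)+4(1-t)^2\kappa^2y^2}{1-t}&=2r\mu+4\kappa^2,\\
\frac{Y\bigl(2y(\nu^2-\mu)\bigr)+4t^2\kappa^2x^2}{t}&=-2r(\nu^2-\mu)+4\kappa^2.
\end{align*}
The difference is $2\nu^2r$, so this coefficient also vanishes. Therefore
\[
0=F_\nu(\phi_1\cdot\phi_2)=F_\nu(g\cdot f^*)-\lambda F_\nu(g\cdot g^*+f\cdot f^*)+\lambda^2F_\nu(f\cdot g^*)
\]
for all $\lambda$, which proves \eqref{eq:second}.

Finally, \eqref{eq:offdiag} gives $Z\xi=-b\Delta/f^2$. We also have $Z\Delta=(a+d)\Delta$, $Zf=af+bg^*$ and $\xi\xi^*-1=\Delta/(ff^*)$. Hence
\[
(\xi\xi^*-1)Z^2\xi-2\xi^*(Z\xi)^2=-\frac{\Delta^2}{f^3f^*}\,(Zb-eb),
\]
and \eqref{eq:ernst} follows from \eqref{eq:phi1}.
\end{proof}

\section{Wronskians and the linear system}\label{sec:wr}

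We now establish proposition~\ref{prop:lin}, and then theorem~\ref{thm:main}. Fix $n\geq1$ and assume $p\neq0$.

\subsection{An interpolation problem}
Let $u,v$ be real variables with $w=u-v\in(0,\pi)$, and let $\sigma=(u+v)/2$. Put
\[
x=\frac{\sin\sigma}{\sin(w/2)}=\frac{\sin u+\sin v}{\sin w},\qquad
y=\frac{\cos\sigma}{\cos(w/2)}=\frac{\sin u-\sin v}{\sin w}.
\]
This maps the triangle $0<v<u<\pi$ diffeomorphically onto the region $x>1$, $|y|<1$, and $t=\sin^2(w/2)$. With $s=\sin u\sin v$, we have $x^2-1=s/t$, $y^2-1=-s/(1-t)$ and
\begin{equation}\label{eq:cos}
\cos v+\cos u=2(1-t)y,\qquad\cos v-\cos u=2tx.
\end{equation}
Let $U=\sin u\,\partial_u$ and $V=\sin v\,\partial_v$. Then $Vx=-Ux=(x^2-1)/2$ and $Vy=Uy=(y^2-1)/2$, that is,
\[
X=V-U,\qquad Y=V+U,\qquad L_+=2V,\qquad L_-=-2U.
\]
Put $\alpha=p-\ic q$ and $\beta=p+\ic q$. Then $\alpha\beta=1$, the star exchanges $\alpha$ and $\beta$, and
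\[
\psi=\frac{\alpha\sin u+\beta\sin v}{\sin w}.
\]
Define $G$ and $H$ by $W_n(\psi-\lambda)=G-\lambda H$. By paragraph~\ref{par:hirota},
\begin{equation}\label{eq:gauge}
M_n=(-4s)^mN,\qquad\text{where}\quad N=\begin{pmatrix}G&H\\H^*&G^*\end{pmatrix}.
\end{equation}
The matrix $N$ is analytic on the whole strip $0<w<\pi$, which meets the lines $u=0$ and $v=0$.

Let $\T_d$ be the space of sums $\sum_kc_k(w)e^{\ic k\sigma}$, where $k$ runs over $\{-d,-d+2,\dotsc,d\}$ and the $c_k$ are analytic. We put $\T_d=0$ for $d<0$. These spaces are stable under $\partial_u$ and $\partial_v$, and $\T_d\T_{d'}\subset\T_{d+d'}$. Since $\psi\in\T_1$, we have
\[
G,G^*\in\T_n,\qquad H,H^*\in\T_{n-1}.
\]

\begin{lem}\label{lem:div}
If $\chi\in\T_d$ vanishes to order at least $j$ on $u=0$ and at least $k$ on $v=0$, then $\chi\in\sin^ju\,\sin^kv\;\T_{d-j-k}$.
\end{lem}
\begin{proof}
For fixed $w$, the function $e^{\ic d\sigma}\chi$ is a polynomial of degree at most $d$ in $e^{2\ic\sigma}$. It vanishes to orders $j$ and $k$ at the distinct points $e^{-\ic w}$ and $e^{\ic w}$. These are the roots of the polynomials $e^{\ic\sigma}\sin u$ and $e^{\ic\sigma}\sin v$, which have degree one.
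\end{proof}

We have $\psi=\alpha$ on $v=0$ and $\psi=-\beta$ on $u=0$. By \eqref{eq:hom}, $G-\alpha H$ is divisible by $v^n$ and $G+\beta H$ by $u^n$. In the same way, $G^*-\beta H^*$ is divisible by $v^n$ and $G^*+\alpha H^*$ by $u^n$. As $\alpha\beta=1$, this says that
\begin{equation}\label{eq:interp}
N\begin{pmatrix}1\\-\alpha\end{pmatrix}=O(v^n),\qquad N\begin{pmatrix}1\\\beta\end{pmatrix}=O(u^n).
\end{equation}
Thus $\det N\in\T_{2n}$ vanishes to order at least $n$ on both lines, and lemma~\ref{lem:div} gives
\begin{equation}\label{eq:det}
\det N=A(w)\,s^n.
\end{equation}
By lemma~\ref{lem:axis}, there is $w_0>0$ such that $A$ has no zero in $(0,w_0)$. From now on we work on the strip $0<w<w_0$, and we put $t_0=\sin^2(w_0/2)$ and $h=A'/A$.

\subsection{The shape of the system}

\begin{lem}\label{lem:shape}
There are analytic functions $b_1,b_2,\kappa$ of $w$ such that $UN=B_UN$ and $VN=B_VN$, where
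\begin{align*}
B_U&=\frac{n\cos u+h\sin u}{2}\,I+\begin{pmatrix}-\frac\kappa2\cos u&b_1\\-b_2&\frac\kappa2\cos u\end{pmatrix},\\
B_V&=\frac{n\cos v-h\sin v}{2}\,I+\begin{pmatrix}\frac\kappa2\cos v&b_2\\-b_1&-\frac\kappa2\cos v\end{pmatrix}.
\end{align*}
\end{lem}
\begin{proof}
Define $B_U=(UN)N^{-1}$ and $B_V=(VN)N^{-1}$. Their traces are given by \eqref{eq:det}, and are as stated.

The matrix $(\partial_uN)\adj N$ has its diagonal entries in $\T_{2n}$ and its other entries in $\T_{2n-1}$. Each entry is, up to sign, the determinant formed by a row of $\partial_uN$ and a row of $N$. By \eqref{eq:interp}, it vanishes to order at least $n-1$ on $u=0$ and at least $n$ on $v=0$. Since
\[
(\partial_uN)\adj N=A\sin^{n-1}u\,\sin^nv\;B_U,
\]
lemma~\ref{lem:div} shows that the diagonal entries of $B_U$ are in $\T_1$ and that its other entries depend only on $w$. The same holds for $B_V$. Let $b_1,b_2$ be the upper right entries of $B_U,B_V$. Let $e_U,e_V$ be their upper left entries minus their lower right entries.

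Consider the involution $\iota(u,v)=(-v,-u)$. It fixes $w$, it exchanges $U$ and $V$, and $\psi\circ\iota=-\psi^*$. Hence $G\circ\iota=(-1)^nG^*$ and $H\circ\iota=(-1)^{n-1}H^*$. With $J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$, we get $N\circ\iota=(-1)^nJNJ^{-1}$, and so $B_U\circ\iota=JB_VJ^{-1}$. The lower left entries of $B_U$ and $B_V$ are therefore $-b_2$ and $-b_1$, and $e_V=-e_U\circ\iota$. We may thus write
\[
e_U=-\kappa\cos u+\kappa_1\sin u,\qquad e_V=\kappa\cos v+\kappa_1\sin v,
\]
with $\kappa,\kappa_1$ functions of $w$. It remains to show that $\kappa_1=0$.

The derivation $Z=\partial_u+\partial_v$ is the derivative in $\sigma$ at fixed $w$. Subtracting the two diagonal entries of $(ZN)\adj N$ gives
\begin{align*}
D_Z(G\cdot G^*)-D_Z(H\cdot H^*)&=As^{n-1}(e_U\sin v+e_V\sin u)\\
&=As^{n-1}(\kappa\sin w+2\kappa_1s).
\end{align*}
The terms in $e^{\pm2\ic n\sigma}$ cancel in $D_Z(G\cdot G^*)$, so the left side is in $\T_{2n-2}$. As $s^n$ has a nonzero term in $e^{2\ic n\sigma}$, we conclude that $\kappa_1=0$.
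\end{proof}

\subsection{The logarithmic derivative of the determinant}
Multiplying $N$ by a function of $w$ preserves \eqref{eq:interp} but changes $h$. To compute $h$, we must use the Wronskian formula once more.

\begin{lem}\label{lem:exp}
There is a vector $z_0(u)$, analytic and nowhere zero on $(0,w_0)$, such that, as $v\to0$ with $u$ fixed,
\[
N\begin{pmatrix}1\\-\alpha\end{pmatrix}
=v^n\sin^nu\,\Bigl(z_0(u)-\frac{n}{n+1}\,v\,z_0'(u)+O(v^2)\Bigr).
\]
\end{lem}
\begin{proof}
Let $\varphi(w)=(\alpha+\beta\cos w)/\sin w$. Since $v=u-w$, we have $\psi=\varphi(w)\sin u-\beta\cos u$. Subtracting the value at $v=0$ gives
\[
\psi-\alpha=\bigl(\varphi(u-v)-\varphi(u)\bigr)\sin u=\sin u\sum_{k\geq1}\varphi^{(k)}(u)\frac{(-v)^k}{k!}.
\]
By \eqref{eq:hom} and the Cauchy--Binet formula, $W_n(\psi-\alpha)/\sin^nu$ equals
\[
\sum_{1\leq k_1<\dots<k_n}\det\bigl(\varphi^{(i+k_j)}(u)\bigr)_{\substack{0\leq i\leq n-1\\1\leq j\leq n}}\;
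\frac{\prod_{j<l}(k_l-k_j)}{\prod_jk_j!}\,(-1)^{\sum k_j}\,v^{\sum k_j-m}.
\]
The term in $v^n$ comes from $(1,\dotsc,n)$; call its coefficient $\Theta(u)$. The term in $v^{n+1}$ comes from $(1,\dotsc,n-1,n+1)$. Differentiating column by column, we see that its determinant is the derivative of the previous one. Its numerical factor is the previous one times $-n/(n+1)$. Hence
\[
G-\alpha H=v^n\sin^nu\,\Bigl(\Theta-\frac{n}{n+1}\,v\,\Theta'+O(v^2)\Bigr).
\]
The second component is $-\alpha(G^*-\beta H^*)$, and the same argument applies to it. Finally, $z_0$ does not vanish, because $\det N$ has a zero of order exactly $n$ on $v=0$.
\end{proof}

\begin{lem}\label{lem:tau}
We have $\kappa^2-4b_1b_2=n^2$ and
\[
h\sin w=-(n^2+\kappa^2)\cos w-2(b_1^2+b_2^2).
\]
\end{lem}
\begin{proof}
For fixed $u$, write $B_V=R+vR_1+O(v^2)$ and $B_U=S+O(v)$. Note that $w=u$ when $v=0$. The vector $z$ of lemma~\ref{lem:exp} satisfies $Vz=B_Vz$ and $Uz=B_Uz$. Put $z_1=-\frac{n}{n+1}z_0'$. The terms in $v^n$ and $v^{n+1}$ of the first equation, and the term in $v^n$ of the second, give
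\begin{equation}\label{eq:three}
Rz_0=nz_0,\qquad(n+1)z_1=Rz_1+R_1z_0,\qquad z_0'\sin w+nz_0\cos w=Sz_0.
\end{equation}
As $\tr R=n$, the eigenvalues of $R$ are $n$ and $0$. The equality $\det R=0$ is the first assertion.

Write $R=nz_0\ell$, where $\ell$ is a row vector with $\ell z_0=1$. Then $\ell R=n\ell$, and $n\,\ell Bz_0=\tr(RB)$ for every matrix $B$. Multiplying the last two equations of \eqref{eq:three} by $n\ell$, we find
\[
n\,\ell z_1=\tr(RR_1),\qquad n\,\ell z_0'\sin w=\tr(RS)-n^2\cos w.
\]
Therefore
\begin{equation}\label{eq:JM}
\tr(RR_1)\sin w=-\frac{n}{n+1}\bigl(\tr(RS)-n^2\cos w\bigr).
\end{equation}
By lemma~\ref{lem:shape} and the first assertion,
\[
2\tr(B_V^2)=(n\cos v-h\sin v)^2+n^2-\kappa^2\sin^2v.
\]
The coefficient of $v$ gives $\tr(RR_1)=-nh/2$. Lemma~\ref{lem:shape} also gives
\[
\tr(RS)=\frac n2(n\cos w+h\sin w)-\frac{\kappa^2}{2}\cos w-b_1^2-b_2^2.
\]
With these values, \eqref{eq:JM} becomes
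\[
(n+1)h\sin w=nh\sin w-(n^2+\kappa^2)\cos w-2(b_1^2+b_2^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:lin}]
Regard functions of $w$ as functions of $t$, and put
\[
P=b_2-b_1,\qquad Q=b_1+b_2,\qquad\mu=n^2t-\tfrac12h\sin w.
\]
By \eqref{eq:gauge}, the traceless parts of $(XM_n)M_n^{-1}$ and $(YM_n)M_n^{-1}$ are those of $B_V-B_U$ and $B_V+B_U$. By \eqref{eq:cos}, these are the traceless parts of $\Omega_X$ and $\Omega_Y$. Since $\det M_n=16^mA\,s^{n^2}$, the traces are
\begin{align*}
n^2(\cos v-\cos u)-h(\sin u+\sin v)&=2x\mu,\\
n^2(\cos v+\cos u)+h(\sin u-\sin v)&=2y(n^2-\mu).
\end{align*}
So $M_n$ satisfies \eqref{eq:lin} with $\nu=n$. As it is invertible, the system is compatible, and lemma~\ref{lem:flat} gives \eqref{eq:top}.

Since $\cos w=1-2t$, lemma~\ref{lem:tau} can be rewritten, with $\nu=n$, as
\begin{equation}\label{eq:int}
\kappa^2+P^2-Q^2=\nu^2,\qquad\mu=\nu^2(1-t)+tP^2+(1-t)Q^2.
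\end{equation}
By \eqref{eq:top}, we have $tP\dot P+(1-t)Q\dot Q=0$. Hence $\dot\mu=-n^2+P^2-Q^2=-\kappa^2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
If $p\neq0$, proposition~\ref{prop:lin} and lemma~\ref{lem:bil} give \eqref{eq:first} and \eqref{eq:second} on a nonempty open set. They are polynomial identities, so they hold for all $x,y$, and also for $p=0$ by continuity. Likewise, if $p\neq0$ and $q$ are real, the rational function $g_n/f_n$ satisfies \eqref{eq:ernst}. By lemma~\ref{lem:axis}, it is analytic near the axis and satisfies \eqref{eq:axisxi}.
\end{proof}

\section{An extension to arbitrary deformation parameters}\label{sec:nu}

This section contains the proof of theorem~\ref{thm:nu}. Let $p\neq0$ and $\nu\in\C$.

\begin{lem}\label{lem:series}
Equations \eqref{eq:top} and \eqref{eq:mu} have a unique solution analytic at $t=0$ with
\[
P(0)=-\nu/p,\qquad Q(0)=0,\qquad\kappa(0)=\ic\nu q/p,\qquad\mu(0)=\nu^2.
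\]
Its Taylor coefficients are polynomials in $\nu$.
\end{lem}
\begin{proof}
Write $Q=t\tilde Q$. Denote Taylor coefficients by an index, or by $[t^k]$. Then \eqref{eq:top} means that, for all $k\geq0$,
\begin{gather*}
(k+1)\tilde Q_k=[t^k]\frac{\kappa P}{1-t},\\
(k+1)P_{k+1}=-[t^k]\,\kappa\tilde Q,\qquad(k+1)\kappa_{k+1}=[t^k]\frac{P\tilde Q}{1-t}.
\end{gather*}
This determines the coefficients recursively, as polynomials in $\nu$. Let $c=\max(|P(0)|,|\kappa(0)|)$, and let $\zeta$ be the power series defined by $\zeta=c+t\zeta^3/(1-t)^2$. It converges by the implicit function theorem. By induction, $\zeta$ is a majorant of $P$ and $\kappa$, and $\zeta^2/(1-t)$ is a majorant of $\tilde Q$. Finally, $\mu$ is obtained by integration.
\end{proof}

Form $\Omega_X$ and $\Omega_Y$ with this solution. They are analytic near the axis and $\Omega_Y$ vanishes on it, so $\Omega_Y/(y^2-1)$ is analytic too. Let $T_\nu$ be the solution of
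\[
\partial_yT_\nu=\frac{\Omega_Y}{y^2-1}\,T_\nu,\qquad T_\nu(x,1)=I.
\]
Put $\hat M_\nu=T_\nu M_\nu^0$, and let $(\hat g_\nu,\hat f_\nu)$ be its first row. By construction, $Y\hat M_\nu=\Omega_Y\hat M_\nu$. By lemma~\ref{lem:flat}, the matrix $X\hat M_\nu-\Omega_X\hat M_\nu$ satisfies the same equation in $y$ as $T_\nu$. It vanishes on the axis by \eqref{eq:axisode}, hence everywhere. Thus $\hat M_\nu$ satisfies \eqref{eq:lin}.

The substitution $q\mapsto-q$ changes the signs of $\kappa$ and $Q$, and it conjugates $\Omega_Y$, $M^0_\nu$ and $\hat M_\nu$ by $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. So the second row of $\hat M_\nu$ is $(\hat f_\nu^*,\hat g_\nu^*)$. When $p,q,\nu$ are real, this substitution is complex conjugation. Assertions (2) and (3) now follow from lemma~\ref{lem:bil} and paragraph~\ref{par:TS}.

For (1), let $\nu=n$. By lemma~\ref{lem:axis}, the matrices $(XM_n)M_n^{-1}$ and $(YM_n)M_n^{-1}$ are analytic near the axis. For fixed $x>1$, the variable $t$ is a local coordinate at $y=1$. Hence the functions of proposition~\ref{prop:lin} extend analytically to $t=0$. On the axis, the first matrix is given by \eqref{eq:axisode} and the second is zero. These functions therefore have the initial values of lemma~\ref{lem:series}. So $M_n$ and $\gamma_np^{n-1}\hat M_n$ satisfy the same equation in $y$ and agree at $y=1$, which proves (1).

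We turn to (4). For integers $\nu=n\geq2$, it follows from (1), \eqref{eq:toda} and \eqref{eq:pencil}, because $L_+L_-=X^2-Y^2$ and $\gamma_{n+1}\gamma_{n-1}=n^2\gamma_n^2$. We deduce the general case by interpolation in $\nu$. Consider the ring
\[
\mathcal R=\C\bigl[\nu,x,(x^2-1)^{-1}\bigr][[1-y]].
\]
It is stable under $X$, $Y$ and $\nu\mapsto\nu\pm1$. We have $t\in(1-y)\mathcal R$. By lemma~\ref{lem:series}, the entries of $\Omega_Y/(y^2-1)$ are in $\mathcal R$, and hence so are those of $T_\nu$. With $\Lambda=(x+1)/(x-1)$, it follows that
\[
\tau_\nu\in(x^2-1)^{\nu(\nu-1)/2}(x-1)^\nu\bigl(\mathcal R+\mathcal R\Lambda^\nu\bigr).
\]
The difference between the two sides of (4) is thus of the form
\[
(x^2-1)^{\nu(\nu-1)}(x-1)^{2\nu}\bigl(\Psi_0+\Psi_1\Lambda^\nu+\Psi_2\Lambda^{2\nu}\bigr),\qquad\Psi_j\in\mathcal R.
\]
Fix $x>1$ and take the coefficient of a power of $1-y$ in the last factor. It is a combination of $1,\Lambda^\nu,\Lambda^{2\nu}$ with coefficients polynomial in $\nu$, and it vanishes at all integers $\nu\geq2$. Since $\Lambda>1$, the three polynomials are zero. This proves (4) for every $\nu\in\C$.

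\section{Applications}\label{sec:app}

\subsection{The equation of Cosgrove and Dale}
The solution of lemma~\ref{lem:series} satisfies \eqref{eq:int} for every $\nu$. Indeed, both equalities hold at $t=0$, and their derivatives hold by \eqref{eq:top} and \eqref{eq:mu}. Solving them for $P^2$ and $Q^2$, we find
\[
\kappa^2=-\dot\mu,\qquad P^2=\mu+(1-t)\dot\mu,\qquad Q^2=\mu-t\dot\mu-\nu^2.
\]
Since $t(1-t)\ddot\mu=-2\kappa PQ$, we obtain
\[
t^2(1-t)^2\ddot\mu^2=-4\dot\mu\,\bigl(\mu+(1-t)\dot\mu\bigr)\bigl(\mu-t\dot\mu-\nu^2\bigr).
\]
Up to a change of variables, this is the equation found in \cite{Cos,Dal}, a case of the $\sigma$-form of the sixth Painlev\'e equation \cite{JM}. For $\nu=n$, its solution is expressed by the Toda molecule:
\[
\mu=\frac{1}{2x}\,X\log(g_ng_n^*-f_nf_n^*).
\]

\subsection{A factorisation}
Perj\'es \cite{Per} observed that the polynomials occurring in the Tomimatsu--Sato metrics have a factor structure. Equation \eqref{eq:det} gives an explicit factorisation for every $n$. Put
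\[
\chi(w)=\frac{p}{\sin(w/2)}+\frac{q}{\cos(w/2)},\qquad K_n(w)=\det\bigl(\chi^{(i+j)}(w)\bigr)_{0\leq i,j\leq n-1}.
\]
The coefficient of $e^{\ic\sigma}$ in $\psi$ is $\chi/(2\ic)$. By \eqref{eq:hom}, the coefficient of $e^{\ic n\sigma}$ in $G$ is $(-1)^m(2\ic)^{-n}K_n$. The coefficient of $e^{2\ic n\sigma}$ in $s^n$ is $(-4)^{-n}$. Comparing the coefficients of $e^{2\ic n\sigma}$ in \eqref{eq:det} gives $A=K_nK_n^*$, that is,
\[
g_ng_n^*-f_nf_n^*=4^{n(n-1)}\left(\frac{(x^2-1)(1-y^2)}{x^2-y^2}\right)^{n^2}K_n(w)K_n^*(w).
\]

\end{document}
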